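\documentclass{amsart}
\usepackage{amssymb,url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\maj{\operatorname{maj}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\xx{{\mathbf{x}}}
\newcommand\uu{{\mathbf{u}}}
\newcommand\CCC{{\mathbf{C}}}
\newcommand\FF{{\mathbb F}}
\newcommand\CC{{\mathbb C}}

\title{Cyclic sieving for words by cutting and rotating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove the bicyclic sieving theorem for words of Berget, Eu and
  Reiner, and their more general tensor power construction, directly
  from the definition of the major index.  The proof uses neither
  representation theory nor $q$-multinomial coefficients.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
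\section{Introduction}
\label{sec:intro}

The {\it cyclic sieving phenomenon (CSP)} of Reiner, Stanton and White
\cite{RSW} counts fixed points by evaluating a polynomial at roots of
unity.  We need its version in several variables \cite{BRS, BER}.  Let
a product $\CCC=C_1\times\cdots\times C_m$ of finite cyclic groups act
on a finite set $X$.  Fix embeddings
$\omega_i:C_i\hookrightarrow\CC^\times$, and for $g=(g_1,\ldots,g_m)$
in $\CCC$ put $\omega(g):=(\omega_1(g_1),\ldots,\omega_m(g_m))$.
Given a Laurent polynomial $X(\uu)$ in $\uu=(u_1,\ldots,u_m)$, the
triple $(X,X(\uu),\CCC)$ {\it exhibits the CSP} if
$$
|X^g|=X(\omega(g)) \qquad\text{for all } g\in\CCC,
$$
where $X^g$ is the set of points fixed by $g$.  The three theorems
below hold for every choice of embeddings.

Berget, Eu and Reiner \cite{BER} obtained many such triples from
multilinear algebra.  Their central result, Theorem~\ref{thm:words}
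below, concerns words.  Its proof in \cite{BER} combines Schur--Weyl
duality, Springer's theorem on regular elements \cite{Springer}, the
tableau formula for fake degrees, and the Robinson--Schensted--Knuth
correspondence.  Later, Oh and Rhoades \cite{OhRhoades} approached
sieving on words through orbit harmonics, and Ahlbach and Swanson
\cite{AhlbachSwanson} treated the rotation of positions
combinatorially.

Our aim is a proof of Theorem~\ref{thm:words} that quotes no theorem
at all.  It rests on one observation: {\it modulo $d$, the major index
does not see a descent in position $d$}.  One may therefore cut a word
into blocks of length $d$, and close each block into a circle.
Rotating the circle cancels every block that is not constant.
Section~\ref{sec:proofs} carries this out.  The root-of-unity identity
so obtained is known, and cutting and rotating each have precedents;
what we contribute is their combination into a complete proof.
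Remarks~\ref{rem:credit} and~\ref{rem:comparison} give the credits and
compare the other proofs.

Write $[n]:=\{1,\ldots,n\}$ and $[n]_u:=1+u+\cdots+u^{n-1}$.  A finite
cyclic group $C$ acts {\it nearly freely} if all its orbits have size
$|C|$, apart from at most one singleton\footnote{In \cite{BER} the
orbits in question are asked to have a common size.  This is the same
condition for a faithful action, which is the setting of \cite{RSW}
and is implicit in \cite{BER}.  Without faithfulness,
Theorem~\ref{thm:words} would fail for $n=\ell=2$ and a group $C_2$ of
order two acting trivially.}.  In that case an element of order $d$ has
some number $a$ of cycles of length $d$, and $r\in\{0,1\}$ further
fixed points.

\subsection{Words}

A {\it descent} of a word $w=w_1\cdots w_\ell$ in $[n]^\ell$ is a
position $i<\ell$ with $w_i>w_{i+1}$, and the {\it major index}
$\maj(w)$ is the sum of the descents.  For $\xx=(x_1,\ldots,x_n)$,
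put\footnote{As recalled in \cite{BER}, a theorem of MacMahon
\cite{MacMahon} says that the major index and the inversion number are
equidistributed on the rearrangements of any word.  This gives a second
description of the same polynomial $f_\ell$, which we do not use.}
$$
\xx^w:=x_{w_1}\cdots x_{w_\ell},
\qquad
f_\ell(\xx,t):=\sum_{w\in[n]^\ell}\xx^w\,t^{\maj(w)}.
$$

\begin{theorem}[{\cite[Theorem 1]{BER}}]
\label{thm:words}
Suppose that cyclic groups $C_1$ and $C_2$ act nearly freely on $[n]$
and $[\ell]$, respectively.  Let $C_1\times C_2$ act on $X=[n]^\ell$,
the first factor on letters and the second on positions, and put
$$
X(u,t):=f_\ell(1,u,\ldots,u^{n-1},t).
$$
Then the CSP holds for $(X,X(u,t),C_1\times C_2)$.
\end{theorem}

\begin{example*}
Take $n=2$ and $\ell=4$, with $C_1$ exchanging the two letters and
$C_2$ rotating the four positions.  The nonconstant words fall into
four rotation classes, shown here as rows, with each word followed by
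its term in $X(u,t)$:
$$
\begin{array}{ll@{\qquad}ll@{\qquad}ll@{\qquad}ll}
1112 & u      & 2111 & ut     & 1211 & ut^2   & 1121 & ut^3\\
1122 & u^2    & 2112 & u^2t   & 2211 & u^2t^2 & 1221 & u^2t^3\\
1222 & u^3    & 2122 & u^3t   & 2212 & u^3t^2 & 2221 & u^3t^3\\
1212 & u^2t^2 & 2121 & u^2t^4 &      &        &      &
\end{array}
$$
At $t=\sqrt{-1}$ each row sums to zero, and the constant words leave
$X(u,\sqrt{-1})=1+u^4$.  The value $X(-1,\sqrt{-1})=2$ counts the words
$1212$ and $2121$, which are fixed by exchanging the letters and
rotating one step.
\end{example*}

\subsection{Finite fields}

As in \cite{BER}, a choice of coordinates turns
Theorem~\ref{thm:words} into a statement about fields.

\begin{theorem}[{\cite[Theorem 2]{BER}}]
\label{thm:fields}
Let $C_1=\FF_q^\times$ act on $X=\FF_{q^\ell}$ by multiplication, and
let $C_2=\Gal(\FF_{q^\ell}/\FF_q)$ act by field automorphisms.  With
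$X(u,t)$ the polynomial of Theorem~\ref{thm:words} for $n=q$, the CSP
holds for $(X,X(u,t),C_1\times C_2)$.
\end{theorem}

\subsection{Parking functions}

A word in $[\ell]^\ell$ is a {\it parking function} if, for each
$i\in[\ell]$, at least $i$ of its letters are at most $i$.  The next
result is proved in Section~\ref{sec:parking} by comparing
coefficients.

\begin{theorem}[{\cite[Theorem 3]{BER}}]
\label{thm:parking}
Let $X$ consist of the parking functions of length $\ell$, and put
$X(t):=\sum_{w\in X}t^{\maj(w)}$.  If a cyclic group $C$ permutes the
positions nearly freely, then the CSP holds for $(X,X(t),C)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructions and proofs}
\label{sec:proofs}

\subsection{Cutting and rotating}

Write $p_j(\xx):=x_1^j+\cdots+x_n^j$.

\begin{proposition}
\label{prop:evaluation}
Let $\zeta$ be a primitive $d^{th}$ root of unity, and let $\ell=ad+r$
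with $a\geq 0$ and $r\in\{0,1\}$.  Then
$$
f_\ell(\xx,\zeta)=p_d(\xx)^a\,p_1(\xx)^r.
$$
\end{proposition}

\begin{proof}
{\it Cut.}  If $v$ has length $d$, the descents of a concatenation $vw$
are those of $v$, those of $w$ increased by $d$, and possibly $d$
itself.  Thus $\maj(vw)\equiv\maj(v)+\maj(w) \pmod d$, and so
$$
f_\ell(\xx,\zeta)=f_d(\xx,\zeta)^a\,f_r(\xx,\zeta).
$$
Since $f_0=1$ and $f_1=p_1$, it remains to show that
$f_d(\xx,\zeta)=p_d(\xx)$.

{\it Rotate.}  Write a word $w$ of length $d$ around a circle, so that
$w_{d+1}=w_1$, and call $i\in[d]$ a {\it cyclic descent} if
$w_i>w_{i+1}$.  The cyclic descents sum to $\maj(w)$ modulo $d$.  Let
$S_k$ be the sum of $\xx^w\zeta^{\maj(w)}$ over the words of length $d$
with exactly $k$ cyclic descents.  Moving the last letter to the front
permutes these words, preserves $\xx^w$, and adds $1$ modulo $d$ to
each cyclic descent.  Hence
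$$
S_k=\zeta^kS_k,
$$
which forces $S_k=0$ for $0<k<d$.  No word strictly decreases all the
way around the circle, so $S_d=0$.  The words that weakly increase all
the way around are the constant ones, so $S_0=p_d(\xx)$.
\end{proof}

\subsection{The tensor power construction}

It costs nothing to allow any alphabet that carries a CSP.  Let
$X(\uu)$ have nonnegative integer coefficients, and list its monomials,
with repetition and in any order, as
\begin{equation}
\label{eq:monomials}
X(\uu)=\mu_1(\uu)+\cdots+\mu_n(\uu).
\end{equation}
Then $f_\ell(\mu_1,\ldots,\mu_n,t)$ is the plethystic composition
denoted $f[X(\uu)](t)$ in \cite{BER}.

\begin{proposition}[{\cite[\S 2.3]{BER}}]
\label{prop:tensor-power}
Suppose that the CSP holds for $(X,X(\uu),\CCC)$, with $X(\uu)$ as in
\eqref{eq:monomials}, and that a cyclic group $C$ acts nearly freely on
$[\ell]$.  Then the CSP holds for
$$
\left(X^\ell,\quad f_\ell(\mu_1,\ldots,\mu_n,t),\quad \CCC\times C\right),
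$$
where $\CCC$ acts on letters and $C$ on positions.
\end{proposition}

\begin{proof}
Take $(g,c)$ in $\CCC\times C$.  Say $c$ has order $d$, with $a$ cycles
of length $d$ and $r\in\{0,1\}$ further fixed points.  A word $w$ is
fixed by $(g,c)$ exactly when $w_{c(i)}=g(w_i)$ for all $i$.  Along a
cycle of $c$ of length $j$, one letter then determines the others, and
it can be any letter fixed by $g^j$.  So the number of fixed words is
\begin{equation}
\label{eq:fixed}
|X^{g^d}|^a\,|X^g|^r.
\end{equation}
Now put $\xi_i:=\mu_i(\omega(g))$ and $\xi=(\xi_1,\ldots,\xi_n)$.  As
$\mu_i$ is a monomial, $\xi_i^j=\mu_i(\omega(g^j))$, and the hypothesis
gives
\begin{equation}
\label{eq:power-sums}
p_j(\xi)=X(\omega(g^j))=|X^{g^j}|.
\end{equation}
The embedding of $C$ sends $c$ to a primitive $d^{th}$ root of unity
$\zeta$.  By Proposition~\ref{prop:evaluation} and
\eqref{eq:power-sums}, the value $f_\ell(\xi,\zeta)$ equals
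\eqref{eq:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
By Proposition~\ref{prop:tensor-power}, it is enough to check the CSP
for $([n],[n]_u,C_1)$.  At the identity both sides are $n$.  An element
$g$ of order $e>1$ fixes $s\in\{0,1\}$ letters, where
$n\equiv s\pmod e$.  Any $e$ consecutive powers of $\omega_1(g)$ sum to
zero, so $[n]_{\omega_1(g)}=s$ as well.
\end{proof}

This completes the proof of the main theorem.  The deduction of
Theorem~\ref{thm:fields} is that of \cite{BER}.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The Normal Basis Theorem \cite[Chap.~VI, \S 13]{Lang} provides an
$\FF_q$-basis of $\FF_{q^\ell}$ of the form
$\alpha,\alpha^q,\ldots,\alpha^{q^{\ell-1}}$.  Coordinates in this basis
identify $\FF_{q^\ell}$ with the words of length $\ell$ over $\FF_q$.
The Galois group rotates the positions freely, and $\FF_q^\times$
permutes the letters with one free orbit and the fixed point $0$.
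Thus Theorem~\ref{thm:words} applies.
\end{proof}

\begin{remark}
\label{rem:credit}
The identity in Proposition~\ref{prop:evaluation} is a special case of
the formulas of Lascoux, Leclerc and Thibon \cite{LLT} for
Hall--Littlewood functions at roots of unity, once $f_\ell$ is
recognized as the modified Hall--Littlewood function of a column.
Their formulas also divide into a factorization and the evaluation of
one factor, and Hivert \cite{Hivert} gave noncommutative analogues.
Cutting into blocks is a familiar device in group-action proofs of
Lucas-type congruences; see Sagan \cite{Sagan}.

The effect of rotation on the major index is also well known.  Cyclic
descents are implicit in Klyachko's work \cite{Klyachko}, and rotation
is applied to the major index of words by Kuszmaul
\cite[\S 5]{Kuszmaul} and by Ahlbach and Swanson
\cite{AhlbachSwanson}.  Rozenfeld \cite[\S 3]{Rozenfeld} uses a
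cancellation very close to our rotation step, with conjugation by a
long cycle in place of rotation, to reprove a theorem of Garsia and
Wachs on conjugacy classes of permutations.
\end{remark}

\begin{remark}
\label{rem:comparison}
The two paragraphs proving Proposition~\ref{prop:evaluation}, with the
count \eqref{eq:fixed}, take the place of all four results used in
\cite{BER} and listed in Section~\ref{sec:intro}.  The method of Oh and
Rhoades \cite[\S\S 3--4]{OhRhoades} still passes through Springer's
theorem and fake degrees.  The argument of Ahlbach and Swanson
\cite{AhlbachSwanson} goes through a product formula for words of a
given cyclic descent type and through sieving for subsets and
multisets.  It proves a finer statement about rotation, which does not
involve an action on letters.

The most elementary alternative known to us is to keep the count
\eqref{eq:fixed}, and to derive Proposition~\ref{prop:evaluation} from
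two classical theorems.  MacMahon's theorem \cite{MacMahon} identifies
the coefficients of $f_\ell$ as $q$-multinomial coefficients, and the
$q$-Lucas theorem \cite{Olive, Sagan} evaluates these at roots of
unity.  That route first determines the whole distribution of the
statistic, and then reduces it.  Working modulo $d$ from the outset
removes both steps.  We need no formula for the coefficients of
$f_\ell(\xx,t)$, nor even its symmetry in $\xx$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parking functions}
\label{sec:parking}

Every rearrangement of a parking function is a parking function, so
Theorem~\ref{thm:parking} is a case of the following statement.  In
\cite[\S 3]{BER} it is deduced from \cite[Proposition 4.4]{RSW} and
MacMahon's formula.

\begin{proposition}
\label{prop:rearrangements}
Let $X\subseteq[n]^\ell$ be closed under rearrangement, and put
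$X(t):=\sum_{w\in X}t^{\maj(w)}$.  If a cyclic group $C$ permutes the
positions nearly freely, then the CSP holds for $(X,X(t),C)$.
\end{proposition}

\begin{proof}
Given $c$ in $C$, let $d,a,r,\zeta$ be as in the proof of
Proposition~\ref{prop:tensor-power}.  The words fixed by $c$ are those
constant on its cycles, so Proposition~\ref{prop:evaluation} gives
$$
\sum_{\substack{w\in[n]^\ell\\ c(w)=w}}\xx^w
=p_d(\xx)^a\,p_1(\xx)^r
=\sum_{w\in[n]^\ell}\xx^w\zeta^{\maj(w)}.
$$
Whether $w$ lies in $X$ depends only on $\xx^w$.  Adding the
coefficients of the monomials that come from $X$ yields
$|X^c|=X(\zeta)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{On matrices and graphs}

The other two theorems in the introduction of \cite{BER} are
independent of Theorem~\ref{thm:words}, and their proofs there are
already short.  We record that they too follow from
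\eqref{eq:power-sums} without representation theory, by the standard
generating functions for the complete and elementary symmetric
polynomials $h_k$ and $e_k$.

\begin{proposition}[{\cite[\S 2.2]{BER}}]
\label{prop:powers}
Suppose that the CSP holds for $(X,X(\uu),\CCC)$, with $X(\uu)$ as in
\eqref{eq:monomials}.  Then it holds for the $k$-element multisets on
$X$, with polynomial $h_k(\mu_1,\ldots,\mu_n)$.  If $|\CCC|$ is odd, it
also holds for the $k$-element subsets of $X$, with polynomial
$e_k(\mu_1,\ldots,\mu_n)$.
\end{proposition}

\begin{proof}
Given $g$ in $\CCC$, define $\xi$ as before, and let $O$ run over the
cycles of $g$ on $X$.  By \eqref{eq:power-sums}, $p_j(\xi)$ is the sum
of those lengths $|O|$ that divide $j$.  Comparing formal logarithms
gives
$$
\prod_{i=1}^n(1-\xi_iz)=\prod_O\bigl(1-z^{|O|}\bigr).
$$
Taking reciprocals, $\sum_k h_k(\xi)z^k=\prod_O(1-z^{|O|})^{-1}$, which
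counts the multisets fixed by $g$ according to size.  If $|\CCC|$ is
odd then so is each $|O|$, and replacing $z$ by $-z$ gives
$\sum_k e_k(\xi)z^k=\prod_O(1+z^{|O|})$, which counts the fixed
subsets.
\end{proof}

One now concludes as in \cite{BER}.  Fixed point counts multiply over
Cartesian products, so Proposition~\ref{prop:powers} applies to
$[m]\times[n]$ with polynomial $[m]_u[n]_t$.  This is the theorem on
matrices \cite[Theorem 4]{BER}.  Applying it twice to $[n]$ with
polynomial $[n]_u$, first to form edges and then to choose $k$ of them,
gives the theorem on graphs \cite[Theorem 5]{BER}.

\end{document}
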